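\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P^2}
\DeclareMathOperator{\Int}{int}

\title[Transnormal functions and twisted 4-spheres]{\textbf{Transnormal functions and twisted 4-spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Ge and Tang proved that a homotopy $4$-sphere carrying a properly transnormal function is diffeomorphic to $S^4$. We give a simpler proof. An elementary argument cuts such a manifold into two $4$-disks, and so reduces the theorem to one of its special cases, Cerf's theorem on twisted spheres. When the focal varieties are projective planes, the disks are obtained by exchanging the $2$-handles of the two tubes, after a parity count in a pencil of Klein bottles. The theorems of M\"unzner, Massey, Levine, Gluck and Price used in the original proof are not needed.
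\end{abstract}
\maketitle

\section{Introduction}

A non-constant smooth function $f$ on a Riemannian manifold is \emph{transnormal} when $|\nabla f|^2=b(f)$ for some smooth $b:\R\to\R$. This is the first of the two equations for an isoparametric function, which go back to the work of Cartan and M\"unzner on hypersurfaces of spheres. On a closed manifold the maximum set $M_+$ and the minimum set $M_-$ of $f$ are called its \emph{focal varieties}. Wang \cite{Wa87} showed that they are submanifolds and that the regular levels are tubes around them. One calls $f$ \emph{proper} if all components of $M_\pm$ have codimension at least $2$.

Qian and Tang \cite{QT15} proved that every homotopy sphere of dimension greater than four carries such a function for a suitable metric. In dimension four, where exotic spheres have only recently been announced (see \cite{Ve26} for an account), one has the following main theorem of Ge and Tang.

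\begin{thm}(\cite{GT13})\label{main}
A homotopy $4$-sphere $\Sigma^4$ which carries a properly transnormal function for some Riemannian metric is diffeomorphic to $S^4$.
\end{thm}

The proof in \cite{GT13} adapts M\"unzner's cohomology computation to find three possible pairs of focal varieties. It then identifies the two tubes and considers all ways of gluing them. For two points it uses Cerf's theorem \cite{Ce68}. For $(S^1,S^2)$ it uses Gluck's determination of the mapping class group of $S^1\times S^2$ \cite{Gl62}. For $(\RP,\RP)$, the hardest case, the tubes are identified by results of Massey and Levine, among them the solution of Whitney's conjecture \cite{Ma69}. The gluings are then handled by Price's study of the homeomorphisms of quaternion space \cite{Pr77}. Ge and Radeschi \cite{GR15} extended the classification to all closed simply connected $4$-manifolds, again by means of mapping class groups of $3$-manifolds.

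In this paper we do not classify gluing maps. Recall that a \emph{twisted $4$-sphere} is a union of two smooth $4$-disks along their boundaries. We prove directly:

\begin{thm}\label{twisted}
Under the hypothesis of Theorem \ref{main}, $\Sigma^4$ is a twisted $4$-sphere.
\end{thm}

Theorem \ref{main} follows at once from Cerf's theorem \cite{Ce68} that \emph{every twisted $4$-sphere is diffeomorphic to $S^4$}. We quote this result, which is itself a special case of Theorem \ref{main} (Remark \ref{cerf}). The proof of Theorem \ref{twisted} needs only Wang's tubes and textbook topology. In the hardest case it uses neither the normal Euler numbers of the projective planes nor the diffeomorphism type of the level hypersurface.

In Section \ref{sec-focal} we read off the focal varieties from Alexander duality. In Section \ref{sec-level} we put the two fibrations of a regular level in good position. In Section \ref{sec-disks} we cancel the $1$-handle of a tube against the $2$-handle of the opposite tube.

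Several ingredients are borrowed. The list of three cases is that of \cite{GT13}, and Lemma \ref{sphere} is classical (cf. \cite{Gl62}). Klein bottles are the traditional tool for quaternion space and other prism manifolds (\cite{As78}, \cite{Ru79}). Counting the tangencies of a surface with a pencil is familiar from Bennequin's work \cite{Be83}, and looking for a good position along a sweep-out from that of Rubinstein and Scharlemann \cite{RS96}. What we believe to be new is the parity argument of Lemma \ref{eight} and Proposition \ref{fibres}, together with its use to exchange the $2$-handles.

\section{Transnormal functions on homotopy 4-spheres}\label{sec-focal}

All manifolds, maps and isotopies are smooth, and corners are rounded in the usual way. The metric enters only through the following result.

\begin{thm}(\cite{Wa87}; see also \cite[Section 2]{QT15})\label{wang}
Let $f$ be a transnormal function on a closed connected Riemannian manifold, and let $\min f<t<\max f$. Then $t$ is a regular value, $M_\pm$ are submanifolds, and $B_+=\{f\geq t\}$ and $B_-=\{f\leq t\}$ are closed tubular neighborhoods of $M_+$ and $M_-$.
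\end{thm}

From now on $f$ is a properly transnormal function on a homotopy $4$-sphere $\Sigma^4$. Write $\pi_\pm:B_\pm\to M_\pm$ for the disk bundle projections, $M=f^{-1}(t)$ for the common boundary, and $p_\pm=\pi_\pm|_M$. The $3$-manifold $M$ is orientable because $B_\pm$ are. The Mayer--Vietoris sequence gives an isomorphism of integral homology groups
\begin{equation}\label{MV}
(p_{+*},p_{-*}):H_1(M)\longrightarrow H_1(M_+)\oplus H_1(M_-).
\end{equation}

\begin{prop}\label{cases}
After replacing $f$ by $-f$ if necessary, $(M_-,M_+)$ is one of
\[
(1)\ (\{pt\},\{pt\}),\qquad (2)\ (S^1,S^2),\qquad (3)\ (\RP,\RP).
\]
\end{prop}
\begin{proof}
The complement $\Sigma^4\setminus M_\pm$ is connected, by properness, and it deformation retracts onto $M_\mp$. So both focal varieties are connected, and Alexander duality gives $H_1(M_\mp)\cong H^2(M_\pm)$. Arrange that $\dim M_-\leq\dim M_+\leq2$.

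If $\dim M_+\leq1$, then $H_1(M_\pm)=0$ and both are points. If $\dim M_-<\dim M_+=2$, then $H_1(M_+)=0$, so $M_+\cong S^2$; hence $H_1(M_-)\cong\Z$ and $M_-\cong S^1$. If both are surfaces, each has first homology group $\Z$ or $\Z_2$, and $\RP$ is the only such closed surface.
\end{proof}

\section{The two fibrations of a level hypersurface}\label{sec-level}

A diffeomorphism $\varphi$ of $M$ which is isotopic to the identity extends, by means of a collar, to a diffeomorphism of $B_+$. Transporting the bundle structure of $B_+$ by this extension replaces $p_+$ by $p_+\circ\varphi^{-1}$ and does not affect $B_-$. The same holds with the signs exchanged. Thus \emph{we are free to move $p_+$ and $p_-$ by independent isotopies of $M$}.

For case (2) we need a classical lemma. Its short proof rests on Alexander's theorem that every smooth $2$-sphere in $\R^3$ bounds a smooth ball (see \cite[Theorem 1.1]{Ha}).

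\begin{lem}\label{sphere}
A non-separating $2$-sphere $S\subset S^2\times S^1$ is isotopic to $P=S^2\times\{1\}$.
\end{lem}
\begin{proof}
Isotope $S$ to meet $P$ transversally in as few circles as possible. Cutting along $P$ gives a shell $Q=\{1\leq|v|\leq2\}\subset\R^3$. Suppose $S\cap P\neq\emptyset$. A circle innermost on $S$ bounds a disk $\Delta\subset S$ properly embedded in $Q$, and we may assume that $\partial\Delta$ lies on the outer sphere. By Alexander's theorem $\Delta$ cuts $\{|v|\leq2\}$ into two balls, one of which misses the unit ball. Pushing $P$ across that ball and slightly past $\Delta$ lowers the number of circles. The inverse ambient isotopy, applied to $S$, contradicts minimality.

So $S\subset\Int Q$. The ball which $S$ bounds in $\R^3$ contains the unit ball, since $S$ does not separate $S^2\times S^1$. The region between two nested smooth balls is a product $S^2\times[0,1]$, which gives the isotopy.
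\end{proof}

For the rest of this section we are in case (3), and we identify $M_\pm$ with $\RP$. If $\ell\subset\RP$ is a projective line, then $p_\pm^{-1}(\ell)$ is a circle bundle over a circle. Like $\ell$ it is one-sided, and $M$ is orientable, so it is a Klein bottle.

\begin{lem}\label{eight}
After an isotopy of $p_+$, there are lines $\ell_\pm$ such that the Klein bottles $K_\pm=p_\pm^{-1}(\ell_\pm)$ have the following properties:
\begin{itemize}
\item[(a)] they are transverse except at one point $q$, near which $K_-=\{z=0\}$ and $K_+=\{z=xy\}$ in suitable coordinates;
\item[(b)] the component of $K_+\cap K_-$ through $q$ is the union of two smooth simple closed curves $\alpha$, $\beta$ which cross at $q$ and are otherwise disjoint.
\end{itemize}
\end{lem}
\begin{proof}
Fix any line $\ell_+$, and let $o\in\RP$ be a regular value of $p_-|_{K_+}$. The fibre $C=p_-^{-1}(o)$ meets $K_+$ transversally, say in $n$ points. Its class generates the kernel of $p_{-*}$ on $H_1(M)$, so $p_{+*}[C]\neq0$ by (\ref{MV}). A homologically non-trivial loop in $\RP$ has odd intersection number with a line. Hence \emph{$n$ is odd}.

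The lines $\ell_\theta$ through $o$, where $\theta\in\R/\pi\Z$, give a pencil of Klein bottles $K_\theta=p_-^{-1}(\ell_\theta)$. The parameter defines a submersion $\Theta:M\setminus C\to\R/\pi\Z$. Let $g$ be its restriction to $K_+\setminus C$. Near each point of $K_+\cap C$ the map $p_-|_{K_+}$ is a local diffeomorphism. So there $K_+$ is transverse to every $K_\theta$, and $g$ is the polar angle modulo $\pi$ in suitable coordinates.

After a small isotopy of $p_+$ supported away from $C$, we may assume that $g$ is a Morse function with distinct critical values. Indeed, any small compactly supported perturbation of $g$ is realized by moving $K_+$ along a vector field $X$ with $d\Theta(X)=1$. The critical points of $g$ are the tangencies of $K_+$ with members of the pencil. The gradient of $g$ has index $\pm1$ at each of them, and index $1$ at each of the $n$ punctures. Since $\chi(K_+)=0$ and $n$ is odd, the Poincar\'e--Hopf theorem shows that \emph{$g$ has an odd number of critical points}.

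For a regular value $\theta$, let $c(\theta)$ be the number of circles in $K_+\cap K_\theta$. It is locally constant by transversality. Passing a local maximum or minimum of $g$ changes it by $\pm1$. At a saddle, four arcs of $K_+\cap K_\theta$ leave the critical point and join up in pairs. If adjacent arcs are joined, the two resolutions of this figure eight have one and two components, so again $c$ changes by $\pm1$. But $c$ returns to its initial value when $\theta$ runs once around $\R/\pi\Z$, and an odd number of steps $\pm1$ cannot add up to zero. Therefore at some saddle $q$ \emph{opposite} arcs are joined.

Put $\ell_-=\ell_{g(q)}$. Then (b) holds. For (a), take $z=\Theta-g(q)$, write $K_+$ near $q$ as a graph over $K_-$, and apply the Morse lemma.
\end{proof}

We shall use the standard fact that a two-sided non-separating simple closed curve on a Klein bottle $K$ is isotopic to the fibre of the circle bundle $K\to S^1$ (cf. \cite{Li63}). Indeed, cutting along the curve leaves an annulus, so the curve is the fibre of some fibration over $S^1$. As $H^1(K)\cong\Z$, the two fibres generate the same subgroup of $\pi_1K$. They are thus homotopic up to orientation, and hence isotopic \cite{Ep66}.

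\begin{prop}\label{fibres}
After isotopies of $p_+$ and $p_-$, there are lines $\ell_\pm$ and points $x_\pm\in\ell_\pm$ such that the fibres $F_\pm=p_\pm^{-1}(x_\pm)$ are disjoint, and $F_\pm$ meets $K_\mp=p_\mp^{-1}(\ell_\mp)$ transversally in exactly one point.
\end{prop}
\begin{proof}
Take $K_\pm$, $\alpha$, $\beta$ from Lemma \ref{eight}, and let $\gamma$ be $\alpha$ or $\beta$. The normal plane bundle of $\gamma$ in $M$ is orientable, and it contains the normal line bundles $L_\pm$ of $\gamma$ in $K_\pm$. An area form on it gives a section of $(L_+\otimes L_-)^*$ which vanishes only at $q$. This zero is simple: if $\gamma$ is the $x$-axis in (a), then $L_-$ and $L_+$ are spanned by $\partial_y$ and $\partial_y+x\partial_z$. So $L_+\otimes L_-$ is non-trivial. In other words, \emph{each of $\alpha$, $\beta$ is two-sided in exactly one of $K_+$, $K_-$}.

They are not both two-sided in the same Klein bottle. Otherwise a neighborhood of $\alpha\cup\beta$ in it would be a punctured torus, whose complement would have Euler characteristic $1$ and be a disk, making the surface a torus. We may therefore name the curves so that $\alpha$ is two-sided in $K_+$ and $\beta$ is two-sided in $K_-$.

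Push $\alpha$ slightly off itself in $K_+$ to get a curve $F_+$. It meets $K_+\cap K_-$ just once, crossing $\beta$ at a point other than $q$. There $K_+$ and $K_-$ are transverse, so $F_+$ meets $K_-$ transversally in this one point. In the same way, a push-off $F_-$ of $\beta$ in $K_-$ meets $K_+$ transversally in one point, which lies on $\alpha\setminus\{q\}$. A common point of $F_+$ and $F_-$ would have to equal both of these distinct points, so $F_+\cap F_-=\emptyset$.

Finally, $F_+$ is two-sided in $K_+$, and it is non-separating since it crosses $\beta$ once. So an isotopy of $K_+$ carries a fibre of $p_+$ to $F_+$. Extend it to an isotopy of $M$ preserving $K_+$, and move $p_+$ by it. Then $K_+$ is still $p_+^{-1}(\ell_+)$, and $F_+$ has become a fibre. Do the same, independently, for $p_-$.
\end{proof}

\begin{examp}
For Cartan's isoparametric family in $S^4$, the level $M$ is the manifold of pairs $(x,y)$ of orthogonal lines in $\R^3$, with $p_+(x,y)=x$ and $p_-(x,y)=y$. Let $K_+=\{x\perp e_1\}$ and $K_-=\{y\perp e_2\}$. Their intersection consists of the pairs $x=[0:a:b]$, $y=[c:0:d]$ with $bd=0$. This is the figure eight of Lemma \ref{eight}, with $\alpha=\{x=[e_2]\}$ and $\beta=\{y=[e_1]\}$.
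\end{examp}

\section{Splitting into two 4-disks}\label{sec-disks}

We use the simplest case of the handle cancellation lemma (see \cite[Proposition 4.2.9]{GS99}):
\begin{itemize}
\item[$(*)$] Let $E$ be a $4$-disk with one $1$-handle. Attach a $2$-handle to $E$, with any framing, along a circle which meets the belt sphere of the $1$-handle transversally in one point. Then the result is diffeomorphic to $D^4$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{twisted} and \ref{main}]
We go through the cases of Proposition \ref{cases}. In case (1), $B_+$ and $B_-$ are already $4$-disks.

In case (2), $B_-$ is a $4$-disk with one $1$-handle, whose belt sphere $S$ is a fibre of $p_-$ and does not separate $M$. By (\ref{MV}) we have $H_1(M)\cong\Z$, so the bundle $B_+\to S^2$ has Euler number zero. Thus $B_+=S^2\times D^2$ and $M=S^2\times S^1$. By Lemma \ref{sphere} we may move $p_-$ so that $S=S^2\times\{1\}$. Divide $S^2$ into hemispheres $D$ and $D'$. Then $D\times D^2$ is a $2$-handle attached to $B_-$ along a circle $\{pt\}\times S^1$, which meets $S$ transversally once. By $(*)$,
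\[
\Sigma^4=\big(B_-\cup(D\times D^2)\big)\cup(D'\times D^2)
\]
is a splitting into two $4$-disks.

In case (3), take $\ell_\pm$ and $x_\pm$ from Proposition \ref{fibres}. Let $D_\pm\subset\RP$ be round disks centered at $x_\pm$, so small that the solid tori $T_\pm=p_\pm^{-1}(D_\pm)$ are disjoint. Write $B_\pm=E_\pm\cup H_\pm$, where
\[
E_\pm=\pi_\pm^{-1}(\RP\setminus\Int D_\pm),\qquad H_\pm=\pi_\pm^{-1}(D_\pm)\cong D_\pm\times D^2.
\]
The M\"obius band $\RP\setminus\Int D_\pm$ is a $2$-disk with one $1$-handle, whose cocore is the arc $\ell_\pm\setminus\Int D_\pm$. Taking preimages, we see that $E_\pm$ is a $4$-disk with one $1$-handle, whose belt sphere $S_\pm$ satisfies $S_\pm\cap M=K_\pm\setminus\Int T_\pm$. Now exchange the $2$-handles:
\begin{equation}\label{exchange}
\Sigma^4=(E_-\cup H_+)\cup(E_+\cup H_-).
\end{equation}
Since $T_+\cap T_-=\emptyset$, we have $H_+\cap E_-=T_+=D_+\times\partial D^2$. So $H_+$ is a $2$-handle attached to $E_-$ along $F_+$. This circle lies in $M\setminus T_-$ and meets $K_-$ transversally once, hence it meets $S_-$ transversally once. By $(*)$, $E_-\cup H_+$ is a $4$-disk. By symmetry so is $E_+\cup H_-$, and the two disks in (\ref{exchange}) meet exactly along their boundaries.

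In every case $\Sigma^4$ is a twisted $4$-sphere, which is Theorem \ref{twisted}. By Cerf's theorem it is diffeomorphic to $S^4$.
\end{proof}

\begin{rem}\label{cerf}
A twisted $4$-sphere has a Morse function with exactly two critical points. By \cite[Theorem 1.1]{QT15} this function is properly transnormal for some metric. So Theorem \ref{main} contains Cerf's theorem, and any proof of it must quote or reprove that result. Theorem \ref{twisted} shows that the two statements are equivalent by elementary means.
\end{rem}

\end{document}
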